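\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\ghat}{\widehat{\mathfrak{g}}}
\newcommand{\gtilde}{\widetilde{\mathfrak{g}}}
\newcommand{\ntilde}{\widetilde{\mathfrak{n}}}
\newcommand{\hhat}{\widehat{\mathfrak{h}}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\al}{\alpha}
\newcommand{\BL}{\mathfrak{B}_{L(\Lambda)}}
\newcommand{\Vac}{L(\Lambda)^{\widehat{\mathfrak{h}}^+}}
\newcommand{\Para}{L(\Lambda)^{\widehat{\mathfrak{h}}^+}_{Q(k)}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

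\begin{document}

\title{Parafermionic bases of standard modules via diagram folding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B67; Secondary 17B69, 05A19}
\keywords{affine Lie algebras, parafermionic space, quasi-particles, folding}

\begin{abstract}
We give a short proof, uniform in the type, of the theorem of M.~Butorac,
S.~Ko\v{z}i\'{c} and M.~Primc on bases of the standard modules
$L(k_0\Lambda_0+k_j\Lambda_j)$ and of their parafermionic spaces. The proof
rests on diagram folding and the Frenkel--Kac construction. It needs neither
intertwining operators nor the known bases of principal subspaces. We show that
the original statement is false when $\alpha_j$ is short and $k_j\geqslant 2$,
and we prove it in every other case. The character formulas of
Kuniba--Nakanishi--Suzuki and of Gepner follow in full.
\end{abstract}

\maketitle

\tableofcontents

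\section*{Introduction}

Parafermionic conformal field theories were discovered by A.~B.~Zamolodchikov
and V.~A.~Fateev \cite{ZF}, and D.~Gepner \cite{Gep1} attached one to each
untwisted affine Lie algebra $\gtilde$ and each positive integer level $k$.
A.~Kuniba, T.~Nakanishi and J.~Suzuki \cite{KNS} proposed a fermionic formula
for the characters coming from the vacuum module, which Gepner \cite{Gep2}
conjecturally extended to some other highest weights. G.~Georgiev
\cite{G1,G2} explained such formulas by quasi-particle bases, using a lattice
construction available in the simply laced case. The remaining types were
treated by M.~Butorac, S.~Ko\v{z}i\'{c} and M.~Primc \cite{BKP}.

Let us recall their main theorem. Consider a {\em rectangular} highest weight
$\Lambda=k_0\Lambda_0+k_j\Lambda_j$, where $\Lambda_j$ is a fundamental weight
of level one, and the family of vectors
$$
\BL=\left\{e_\mu\, h\, b\, v_\Lambda \,\big|\, \mu\in Q^\vee,\
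h\in B_{U(\hhat^-)},\ b\in B'\right\}
$$
in the standard module $L(\Lambda)$. Here $e_\mu$ is a Weyl group translation,
$h$ is a monomial in the negative modes of the Cartan subalgebra, and $b$ is a
monomial in the coefficients of the series $x_{\al_i}(z)^n$ subject to certain
difference conditions; see Subsection \ref{ss:qp}. According to
\cite[Theorem 2.4]{BKP}, this family is a basis of $L(\Lambda)$. The bases of
the parafermionic spaces and their characters
\cite[Theorems 3.6 and 3.9]{BKP} are deduced from it. The proof builds on the
quasi-particle bases of principal subspaces, which were established type by type
in \cite{G1,Bu1,Bu2,Bu3,Bu4,BK}. It extends the inductions of those papers, in
which quasi-particles are removed one at a time by means of intertwining
operators, simple currents and translations.

In this paper we give a direct proof which uses none of these results. The
statement itself needs a correction. We prove (Theorem \ref{main}) that $\BL$
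always spans $L(\Lambda)$, and that it is a basis {\em if and only if}
\begin{equation}\label{star}\tag{$*$}
\al_j\text{ is a long root}\qquad\text{or}\qquad k_j\leqslant 1 .
\end{equation}
For example, in type $B_2^{(1)}$ with $\al_2$ short and $\Lambda=2\Lambda_2$,
the family $\BL$ contains $x_{2\al_2}(0)x_{\al_1}(-1)v_\Lambda$. This vector has
weight $\Lambda-\al_0$, so it is zero. Whenever \eqref{star} fails, so do the
three theorems of \cite{BKP} just quoted, as well as \cite[Theorem 2.1]{Bu4};
we do not offer a replacement basis for those weights. Condition \eqref{star}
covers the vacuum modules in all types and all rectangular weights in the simply
laced types. It is exactly the range of Gepner's conjecture \cite{Gep2}.

The idea is as follows. By folding, the underlying simple Lie algebra $\g$ lies
in a simply laced algebra $\g'$. Hence $L(\Lambda)$ lies in a Frenkel--Kac
module built on the root lattice $\Gamma$ of $(\g')^{\oplus k}$, and there
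$x_{\al_i}(z)^n$ is a sum of lattice vertex operators. All the relations we need
can be read off from this sum. Moreover, the lattice vectors $\gamma_{i,n}$ of
the leading terms form a {\em basis} of $\Gamma$, whose Gram matrix is the
matrix of the difference conditions. The vectors $\gamma_{i,n}$ with maximal $n$
are the simple coroots of $\g$ and account for the factors $e_\mu h$, while the
others account for $b$. Both spanning and linear independence then come down to
finding the leading monomial of a symmetric polynomial.

Several ingredients are borrowed. The use of a tensor product of level one
modules, and of an extremal component in it, is due to Georgiev \cite{G1,G2};
our leading term refines his projection and its non-simply laced versions in
\cite{Bu1,Bu2,Bu3,BK}. The spanning argument is the dual space method of
B.~L.~Feigin and A.~V.~Stoyanovsky \cite{FS}, as developed by E.~Ardonne,
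R.~Kedem and M.~Stone \cite{AKS,AK}. Exhausting a module by translates of its
principal subspace also goes back to \cite{FS}, and quasi-particles of maximal
charge are traded for translations as in \cite{LP,G2,BKP}. The last step in our
proof of independence reproves a case of the basis theorem for principal
subspaces of lattice vertex algebras, due to M.~Roitman \cite{R} and to A.~Milas
and M.~Penn \cite{MP}. A related degeneration of simply laced parafermionic
spaces of level three is described in \cite[Section 1.11]{M}. What we add is the
unfolded lattice with its basis $\gamma_{i,n}$, which handles all types and all
three factors of $e_\mu hb$ at once, and the necessity of \eqref{star}.

\section{Preliminaries}

\subsection{Standard modules and translation operators}

We follow the conventions of \cite{K,BKP}. Let
$\g=\mathfrak n_-\oplus\h\oplus\mathfrak n_+$ be a complex simple Lie algebra
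with simple roots $\al_1,\ldots,\al_l$, numbered in any way, and root vectors
$x_\al$ such that $[x_\al,x_{-\al}]=\al^\vee$. Identify $\h$ with $\h^*$ by the
invariant form for which long roots have square length $2$; in the simply laced
case all roots count as long. Put $\nu_i=2/\langle\al_i,\al_i\rangle$. The
simple coroots $\al_i^\vee=\nu_i\al_i$ span the lattice $Q^\vee$, and we write
the highest root as $\theta=\sum_i a_i^\vee\al_i^\vee$.

Let $\ghat=\g\otimes\CC[t,t^{-1}]\oplus\CC c$ and $\gtilde=\ghat\oplus\CC d$,
with fundamental weights $\Lambda_0,\ldots,\Lambda_l$ and $\al_0=\delta-\theta$.
Write $x(m)=x\otimes t^m$ and $x(z)=\sum_m x(m)z^{-m-1}$. We use the subalgebras
$$
\ntilde=\mathfrak n_+\otimes\CC[t,t^{-1}],\qquad
\hhat=\h\otimes\CC[t,t^{-1}]\oplus\CC c,\qquad
\hhat^\pm=\h\otimes t^{\pm1}\CC[t^{\pm1}],
$$
and the series
$$
E^\pm(h,z)=\exp\Big(\sum_{m\geqslant1}h(\pm m)\frac{z^{\mp m}}{\pm m}\Big).
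$$
The monomials in the $\al_i^\vee(-m)$, $m\geqslant 1$, form a basis
$B_{U(\hhat^-)}$ of $U(\hhat^-)$.

Throughout the paper, $L(\Lambda)$ is the standard module with highest weight
vector $v_\Lambda$ and
$$
\Lambda=k_0\Lambda_0+k_j\Lambda_j,\qquad k_0,k_j\in\ZZ_{\geqslant 0},\qquad
k=k_0+k_j>0,\qquad a_j^\vee=1 .
$$
In type $E_8$, where there is no such $j$, we take $\Lambda=k\Lambda_0$ and
$k_j=0$. Set $k_{\al_i}=\nu_ik$.

On an integrable module of level $k$ one has the translation operators
$$
e_{\al^\vee}=e^{x_{-\al}(1)}e^{-x_\al(-1)}e^{x_{-\al}(1)}\,
e^{x_\al(0)}e^{-x_{-\al}(0)}e^{x_\al(0)} .
$$
For $\mu=\sum p_i\al_i^\vee\in Q^\vee$ let
$e_\mu=e_{\al_1^\vee}^{p_1}\cdots e_{\al_l^\vee}^{p_l}$. It is well known
\cite{FK,K} that
\begin{equation}\label{transl}
e_\mu x_\al(m)e_\mu^{-1}=x_\al(m-\al(\mu)),\qquad
e_\mu h(m)e_\mu^{-1}=h(m)-\delta_{m0}\,k\langle\mu,h\rangle
\end{equation}
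for all roots $\al$ and $h\in\h$. On $L(\Lambda)$ the map $\mu\mapsto e_\mu$ is
a projective representation, and $e_\mu$ permutes the weight spaces by an
element of the affine Weyl group which adds $k\mu$ to the $\h$-weight.

\subsection{Quasi-particle monomials}\label{ss:qp}

The modes of $x_{\al_i}(z)$ commute, so the powers
$$
x_{n\al_i}(z)=x_{\al_i}(z)^n=\sum_{m\in\ZZ}x_{n\al_i}(m)z^{-m-n}
$$
are defined on $L(\Lambda)$. Their coefficients are the {\em quasi-particles} of
{\em color} $i$ and {\em charge} $n$. Put
$$
G_{ir}^{mn}=\min\{\nu_rm,\nu_in\}\,\langle\al_i,\al_r\rangle,\qquad
D_i^n=\max\{0,\,n-k_{\al_i}+\Lambda(\al_i^\vee)\}.
$$
Thus $G_{ii}^{mn}=2\min\{m,n\}$, while $G_{ir}^{mn}$ is a nonpositive integer
for $i\neq r$.

A {\em charge-type} is a sequence $\Rc=((i_1,n_1),\ldots,(i_s,n_s))$,
$s\geqslant 0$, of colors and positive charges such that
$i_1\leqslant\cdots\leqslant i_s$ and $n_a\geqslant n_{a+1}$ whenever
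$i_a=i_{a+1}$. We call it {\em reduced} if $n_a<k_{\al_{i_a}}$ for all $a$.
Given $\Rc$, abbreviate
$$
G_{aa'}=G_{i_ai_{a'}}^{n_an_{a'}},\qquad D_a=D_{i_a}^{n_a},\qquad
\rho_a=D_a+\sum_{a'<a}G_{a'a},
$$
and set
$$
x_\Rc(z)=x_{n_s\al_{i_s}}(z_s)\cdots x_{n_1\al_{i_1}}(z_1).
$$
For $u\in\ZZ^s$ write $z^u=z_1^{u_1}\cdots z_s^{u_s}$, and let $b_{\Rc,u}$ be
the coefficient of $z^{\rho+u}$ in $x_\Rc(z)$, that is,
$$
b_{\Rc,u}=x_{n_s\al_{i_s}}(m_s)\cdots x_{n_1\al_{i_1}}(m_1),\qquad
m_a=-n_a-\rho_a-u_a .
$$
We call $u$ {\em admissible} if
\begin{equation}\label{adm}
u_a\geqslant0\ \text{ for all }a,\qquad
u_a\leqslant u_{a+1}\ \text{ whenever }(i_a,n_a)=(i_{a+1},n_{a+1}).
\end{equation}
The set $B'$ in the definition of $\BL$ consists of the $b_{\Rc,u}$ with $\Rc$
reduced and $u$ admissible. Since $G_{aa}=2n_a$, the vector
$b_{\Rc,u}v_\Lambda$ has weight $\Lambda+\xi-E\delta$, where
\begin{equation}\label{weight}
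\xi=\sum_a n_a\al_{i_a},\qquad
E=\frac12\sum_{a,a'}G_{aa'}+\sum_aD_a+\sum_au_a .
\end{equation}

\begin{rem}
In the numbering of \cite{BKP}, each node $i>1$ has one neighbor $i'<i$, and
$\nu_{i'}\leqslant\nu_i$. If $x_{n\al_i}(m_a)$ is the $p$-th quasi-particle of
color $i$ from the right, the two conditions \eqref{adm} become
$$
m_a\leqslant-n+\sum_{a':\,i_{a'}=i'}\min\Big\{\frac{\nu_i}{\nu_{i'}}n_{a'},n\Big\}
-2(p-1)n-D_i^n,\qquad m_{a+1}\leqslant m_a-2n ,
$$
and $D_i^n$ is the number written there as $\sum_{t=1}^n\delta_{ij_t}$. So $B'$
is the set $B'_{W_{L(\Lambda)}}$ of \cite{BKP}. We read three misprints of that
paper in the evident way: the first inequality applies to $i=1$ as well; in
types $E_6$ and $E_7$ the index $j$ labels a weight of level one; and the
exponent of the factor $B'_{\mathcal P}(q)$ in its character formulas is
$\sum_nD_j^np_j^{(n)}$, as the inequality dictates.
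\end{rem}

To explain \eqref{adm}, let $S_\Rc$ be the space of polynomials in
$z_1,\ldots,z_s$ which are symmetric in each group of variables having the same
color and charge, and let
$$
\Delta_\Rc=\prod_az_a^{D_a}\prod_{a<a'}(z_{a'}-z_a)^{G_{aa'}}
=z^\rho\prod_{a<a'}(1-z_a/z_{a'})^{G_{aa'}} ,
$$
expanded in nonnegative powers of the $z_a/z_{a'}$. Order the Laurent monomials
lexicographically, comparing the exponents of $z_s$ first, then those of
$z_{s-1}$, and so on.

\begin{lem}\label{lead}
For nonzero $g\in S_\Rc$ the series $\Delta_\Rc\, g$ has a greatest monomial.
The monomials obtained in this way are exactly the $z^{\rho+u}$ with $u$
admissible.
\end{lem}

\begin{proof}
The order is compatible with multiplication and $z_a/z_{a'}<1$ for $a<a'$. So
the greatest monomial of $\Delta_\Rc\, g$ is $z^\rho$ times that of $g$. The
orbit sums of monomials form a basis of $S_\Rc$, and $z^u$ is the greatest
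monomial of such a sum precisely when \eqref{adm} holds.
\end{proof}

\subsection{Folding}

Let $\g'=\g$ if $\g$ is simply laced. If $\g$ is of type $B_l$, $C_l$, $F_4$ or
$G_2$, let $\g'$ be of type $D_{l+1}$, $A_{2l-1}$, $E_6$ or $D_4$ respectively.
Then $\g$ is the fixed point subalgebra of a diagram automorphism of $\g'$; see
\cite[Section 7.9]{K}. The node $i$ corresponds to an orbit
$\beta_{i,1},\ldots,\beta_{i,\nu_i}$ of mutually orthogonal simple roots, and
the Chevalley generators of $\g$ are the orbit sums of those of $\g'$. Two facts
are visible from the diagrams. First, we can number each orbit so that
$\beta_{i,p}$ is joined to $\beta_{r,p'}$ exactly when $i$ is joined to $r$ and
either $\nu_i\neq\nu_r$ or $p=p'$. Second, the nodes over $j$ correspond to
fundamental weights of level one.

Embed $\g$ diagonally in $\af=(\g')^{\oplus k}$, and denote by
$\beta_{i,(m-1)\nu_i+p}$ the copy of $\beta_{i,p}$ in the $m$-th summand. The
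simple roots of $\af$ are now the $\beta_{i,p}$ with
$1\leqslant p\leqslant k_{\al_i}$. Let $\Gamma$ be the lattice they span. We
identify the Cartan subalgebra $\mathfrak t$ of $\af$ with its dual by the
invariant form $(\cdot,\cdot)$ for which all roots have square length $2$. Then
\begin{equation}\label{fold}
x_{\pm\al_i}=\sum_{p=1}^{k_{\al_i}}x_{\pm\beta_{i,p}},\qquad
\al_i^\vee=\sum_{p=1}^{k_{\al_i}}\beta_{i,p},
\end{equation}
so that $Q^\vee\subset\Gamma$. For $T\subset\{1,\ldots,k_{\al_i}\}$ and
$1\leqslant n\leqslant k_{\al_i}$ put
$$
\beta_{i,T}=\sum_{p\in T}\beta_{i,p},\qquad
\gamma_{i,n}=\beta_{i,1}+\cdots+\beta_{i,n}.
$$
Clearly the $\gamma_{i,n}$ form a basis of $\Gamma$, and
$\gamma_{i,k_{\al_i}}=\al_i^\vee$. Finally, define a weight $\lambda$ of $\af$ by
$$
(\lambda,\beta_{i,p})=\begin{cases}
1&\text{if }i=j\text{ and }p=m\nu_j\text{ for an integer }k_0<m\leqslant k,\\
0&\text{otherwise.}\end{cases}
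$$
It vanishes on the first $k_0$ summands and is a level one fundamental weight on
each of the others.

\begin{lem}\label{gram}
Let $|T|=m$ and $|T'|=n$.
\begin{enumerate}
\item[(i)] We have $(\gamma_{i,m},\gamma_{r,n})=G_{ir}^{mn}$ for all $i,r$, and
$(\beta_{i,T},\beta_{r,T'})\geqslant G_{ir}^{mn}$ for $i\neq r$.
\item[(ii)] We have $(\lambda,\beta_{i,T})\geqslant D_i^m$. If \eqref{star}
holds, then $(\lambda,\gamma_{i,m})=D_i^m$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This is clear unless $i$ and $r$ are joined. In that case we may assume
$\nu=\nu_i/\nu_r\geqslant1$, so that $G_{ir}^{mn}=-\min\{m,\nu n\}$. The root
$\beta_{i,p}$ is joined to $\beta_{r,p'}$ exactly when $p'=\lceil p/\nu\rceil$.
Hence the number $-(\beta_{i,T},\beta_{r,T'})$ of edges between $T$ and $T'$ is
at most $\min\{m,\nu n\}$, with equality if both sets are initial segments.

(ii) Of the $k_{\al_i}$ numbers $(\lambda,\beta_{i,p})$, exactly
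$\Lambda(\al_i^\vee)$ equal $1$ and the rest equal $0$. Under \eqref{star} all
the zeros come first.
\end{proof}

\subsection{Vertex operator formulas}

We recall the Frenkel--Kac construction \cite{FK}; see also
\cite[Sections 6.4 and 6.5]{LL}. The tensor product of the $k$ level one
standard modules determined by $\lambda$ is an irreducible
$\widehat{\af}$-module, which can be realized as
$$
V=\bigoplus_{\eta\in\Gamma}M\otimes e^{\lambda+\eta},\qquad
M=S\big(\mathfrak t\otimes t^{-1}\CC[t^{-1}]\big),
$$
with highest weight vector $1\otimes e^\lambda$. The negative modes of
$\mathfrak t$ act by multiplication on $M$. For $\gamma\in\Gamma$ let
$$
Y_\gamma(z)=E^-(-\gamma,z)E^+(-\gamma,z)\,\epsilon_\gamma\, z^\gamma .
$$
Here $z^\gamma$ acts on $M\otimes e^\eta$ as $z^{(\gamma,\eta)}$, while
$\epsilon_\gamma$ acts on the second factor only, sends $e^\eta$ to
$\pm e^{\eta+\gamma}$, and satisfies
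$\epsilon_\gamma\epsilon_{\gamma'}
=(-1)^{(\gamma,\gamma')}\epsilon_{\gamma'}\epsilon_\gamma
=\pm\epsilon_{\gamma+\gamma'}$.
For each root $\beta$ of $\af$ the series $x_\beta(z)$ acts as a nonzero
multiple of $Y_\beta(z)$, and as $Y_\beta(z)$ itself if $\beta$ is simple.
Products are given by
\begin{equation}\label{wick}
\begin{split}
Y_{\gamma_s}(z_s)\cdots Y_{\gamma_1}(z_1)
={}&\prod_{a<a'}(z_{a'}-z_a)^{(\gamma_a,\gamma_{a'})}\\
&\times\prod_aE^-(-\gamma_a,z_a)\prod_aE^+(-\gamma_a,z_a)\;
\epsilon_{\gamma_s}\cdots\epsilon_{\gamma_1}\prod_az_a^{\gamma_a}.
\end{split}
\end{equation}

By Lemma \ref{gram}(i) we have
$(\al_i^\vee,\al_r^\vee)=k\langle\al_i^\vee,\al_r^\vee\rangle$, so $V$ is a
$\ghat$-module of level $k$. It is integrable, since by \eqref{fold} every
$x_{\pm\al_i}(m)$ is a sum of commuting locally nilpotent operators. The vector
$1\otimes e^\lambda$ is a highest weight vector for $\ghat$, and
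$(\lambda,\al_i^\vee)=\Lambda(\al_i^\vee)$. We may therefore identify
$$
v_\Lambda=1\otimes e^\lambda,\qquad L(\Lambda)=U(\ghat)v_\Lambda\subset V .
$$
For fixed $i$, formula \eqref{wick} shows that the $Y_{\beta_{i,p}}(z)$ commute
and have square zero, and that their product over $p\in T$ is
$\pm Y_{\beta_{i,T}}(z)$. Hence
\begin{equation}\label{key}
x_{n\al_i}(z)=n!\sum_{|T|=n}\pm\, Y_{\beta_{i,T}}(z).
\end{equation}
The following familiar relations are consequences of this formula.

\begin{lem}\label{rel}
On $L(\Lambda)$ we have:
\begin{enumerate}
\item[(i)] $(z_1-z_2)^{-G_{ir}^{mn}}[x_{m\al_i}(z_1),x_{n\al_r}(z_2)]=0$ for
$i\neq r$;
\item[(ii)] $x_{n\al_i}(z)v_\Lambda\in z^{D_i^n}L(\Lambda)[[z]]$;
\item[(iii)] $x_{n\al_i}(z)=0$ for $n>k_{\al_i}$, and for some constant
$C_i\neq0$,
$$
x_{k_{\al_i}\al_i}(z)=C_i\,e_{\al_i^\vee}\,E^-(-\al_i^\vee,z)
E^+(-\al_i^\vee,z)\,(-z)^{\al_i^\vee}.
$$
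\end{enumerate}
Moreover, $e_{\al_i^\vee}$ acts on $V$ as a nonzero multiple of
$\epsilon_{\al_i^\vee}(-1)^{\al_i^\vee}$.
\end{lem}

\begin{proof}
By \eqref{wick}, the commutator $[Y_\gamma(z_1),Y_{\gamma'}(z_2)]$ is
annihilated by $(z_1-z_2)^p$ whenever $p\geqslant\max\{0,-(\gamma,\gamma')\}$.
Also, $Y_\gamma(z)v_\Lambda\in z^{(\lambda,\gamma)}V[[z]]$. So (i) and (ii)
follow from \eqref{key} and the two inequalities of Lemma \ref{gram}.

Let $\gamma=\al_i^\vee$. The affine $\mathfrak{sl}_2$-subalgebras attached to
the roots $\beta_{i,p}$ commute with each other, so
$e_{\al_i^\vee}=\prod_pe_{\beta_{i,p}}$ by \eqref{fold}. By \eqref{transl},
applied to $\g'$, this operator conjugates $Y_\beta(z)$ to
$z^{-(\beta,\gamma)}Y_\beta(z)$ for every root $\beta$ of $\af$. So does
$\epsilon_\gamma(-1)^\gamma$, by the definition of $Y_\beta(z)$. As $V$ is
irreducible, the two operators are proportional. Now (iii) is formula
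\eqref{key} for $n\geqslant k_{\al_i}$.
\end{proof}

\section{Quasi-particle bases of standard modules}

\subsection{The spanning property}

Let $N$ be the span of $\BL$. It is a sum of weight spaces, and it is stable
under $\hhat^-$ and under all $e_\mu$. Let $W=U(\ntilde)v_\Lambda$ be the
principal subspace.

\begin{lem}\label{WinN}
We have $W\subset N$.
\end{lem}

\begin{proof}
Write $W=\sum_{n\geqslant 0} W_n$, where $W_n$ is spanned by the products of $n$
operators $x_{\al_i}(m)$ applied to $v_\Lambda$. Each $W_n$ is stable under $\h$
and $\hhat^+$. Suppose that $W_n\not\subset N$, with $n$ minimal. Choose a
linear functional $f$, supported on a single weight space of $L(\Lambda)$, which
vanishes on $N$ but not on $W_n$. For each charge-type $\Rc$ consider the
homogeneous series
$$
F_\Rc=f\big(x_\Rc(z)v_\Lambda\big)\in\CC((z_s))\cdots((z_1)).
$$
It is zero unless $n_1+\cdots+n_s=n$.

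{\em Poles.} Let $\Pi_\Rc$ be the product of the polynomials
$(z_{a'}-z_a)^{-G_{aa'}}$ over all $a<a'$ with $i_a\neq i_{a'}$. Quasi-particles
of equal color commute, so by Lemma \ref{rel}(i) the series $\Pi_\Rc F_\Rc$ does
not change when the factors of $x_\Rc(z)$ are permuted. Moving the $a$-th factor
next to $v_\Lambda$, we see from Lemma \ref{rel}(ii) that all exponents of $z_a$
in it are at least $D_a$. By homogeneity,
\begin{equation}\label{poles}
\Pi_\Rc F_\Rc\ \text{ is a polynomial divisible by }\ \prod_az_a^{D_a}.
\end{equation}
Thus $F_\Rc$ is the expansion of a rational function, with poles only where two
variables of different colors meet. Any other order of the factors gives an
expansion of the same function.

{\em Choice of $\Rc$.} Since $f(W_n)\neq0$, it follows that $F_\Rc\neq0$ for
some $\Rc$ with all charges equal to $1$. Among all $\Rc$ with $F_\Rc\neq0$, fix
one for which $(n_1,n_2,\ldots)$ is lexicographically greatest, $n_1$ being
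compared first. This $\Rc$ is reduced. Indeed, suppose that a factor of color
$i$ has charge at least $k_{\al_i}$, and move it to the far left. By Lemma
\ref{rel}(iii), the resulting product applied to $v_\Lambda$ is zero or has
coefficients in $e_{\al_i^\vee}U(\hhat^-)W_{n-k_{\al_i}}$. This space lies in
$N$ by the minimality of $n$, which would give $F_\Rc=0$.

{\em Zeros.} Let $a<a'$ have the same color. Put $\al=\al_{i_a}$, $m=n_a$ and
$m'=n_{a'}$, so that $m\geqslant m'$ and $G_{aa'}=2m'$. Define $H$ in the same
way as $F_\Rc$, but with $x_{m'\al}(z_{a'})$ replaced by
$x_\al(y_1)\cdots x_\al(y_{m'})$. Setting $y_p=z_a$ in $H$ creates a new factor
of charge $m+1$, and it affects neither the other colors nor the charges of
$\Rc$ which exceed $m$. The resulting charge-type is greater than $\Rc$, so
$H|_{y_p=z_a}=0$. The identity
$x_{m\al}(z)\,\partial_zx_\al(z)=\frac1{m+1}\partial_zx_{(m+1)\al}(z)$ then gives
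$$
(\partial_{y_p}H)\big|_{y_p=z_a}
=\frac1{m+1}\,\partial_{z_a}\big(H|_{y_p=z_a}\big)=0 .
$$
Hence the numerator of $H$ is divisible by $\prod_{p=1}^{m'}(y_p-z_a)^2$. On
setting all $y_p=z_{a'}$, we find that $\Pi_\Rc F_\Rc$ is divisible by
$(z_{a'}-z_a)^{G_{aa'}}$.

Together with \eqref{poles}, this shows that $F_\Rc=\Delta_\Rc\, g$ for a
nonzero polynomial $g$. The rational functions $F_\Rc$ and $\Delta_\Rc$ are
symmetric in variables of equal color and charge, the latter because the
corresponding $G_{aa'}$ are even. So $g\in S_\Rc$. By Lemma \ref{lead} there is
an admissible $u$ for which the coefficient of $z^{\rho+u}$ in $F_\Rc$ is
nonzero. But this coefficient is $f(b_{\Rc,u}v_\Lambda)$, and
$b_{\Rc,u}v_\Lambda\in N$, a contradiction.
\end{proof}

\begin{lem}\label{span}
We have $N=L(\Lambda)$.
\end{lem}

\begin{proof}
By Lemma \ref{WinN} and the Poincar\'e--Birkhoff--Witt theorem,
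$$
N=\sum_\mu e_\mu U(\hhat^-)W=\sum_\mu e_\mu U(\hhat\oplus\ntilde)v_\Lambda .
$$
By \eqref{transl}, this space is stable under $\hhat\oplus\ntilde$. It remains
to show that it is stable under all $x_{-\al_i}(m)$. Commuting such an operator
past $e_\mu$ and $U(\hhat^-)$ produces only operators of the same kind, so it
suffices to check that $x_{-\al_i}(m)W\subset N$.

Let $w_p=e_{\al_i^\vee}^{-p}v_\Lambda$. This vector lies in $N$ and is
annihilated by $\hhat^+$. By Lemma \ref{rel}(iii), the lowest coefficient of
$x_{k_{\al_i}\al_i}(z)w_p$ is a nonzero multiple of $w_{p-1}$. Hence
$W\subset U(\ntilde)w_p$ for all $p\geqslant0$. For large $p$ we have
$x_{-\al_i}(m)w_p=e_{\al_i^\vee}^{-p}\,x_{-\al_i}(m+2p)v_\Lambda=0$. Since
$[x_{-\al_i}(m),\ntilde]\subset\hhat\oplus\ntilde$, we conclude that
$x_{-\al_i}(m)W\subset U(\hhat\oplus\ntilde)w_p\subset N$.
\end{proof}

\subsection{The main theorem}

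\begin{thm}\label{main}
The family $\BL$ spans $L(\Lambda)$. If \eqref{star} holds, it is a basis. If
\eqref{star} fails, then $bv_\Lambda=0$ for some $b\in B'$.
\end{thm}

\begin{proof}
The first assertion is Lemma \ref{span}. Assume \eqref{star}. Order $\Gamma$
lexicographically by the coordinates in the basis
$\beta_{1,1},\beta_{1,2},\ldots,\beta_{l,k_{\al_l}}$, starting with the first.
This order is compatible with addition, and $\gamma_{i,n}$ is the greatest of
the $\beta_{i,T}$ with $|T|=n$. By the {\em $\eta$-component} of a vector in $V$
we mean the coefficient of $e^{\lambda+\eta}$, which is an element of $M$.

Consider a vector $e_\mu hb_{\Rc,u}v_\Lambda$ in $\BL$. By \eqref{key} and the
last assertion of Lemma \ref{rel}, it has no components above
\begin{equation}\label{eta}
\eta=\mu+\gamma_{i_1,n_1}+\cdots+\gamma_{i_s,n_s},
\end{equation}
and only the terms $Y_{\gamma_{i_a,n_a}}(z_a)$ contribute to its
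$\eta$-component. By \eqref{wick} and the two equalities of Lemma \ref{gram},
this component is a nonzero multiple of $h\,w_{\Rc,u}$, where $w_{\Rc,u}$ is the
coefficient of $z^{\rho+u}$ in $\Delta_\Rc X_\Rc$ and
$$
X_\Rc=\exp\Big(\sum_{i,n}\sum_{m\geqslant1}\frac{\gamma_{i,n}(-m)}{m}
\sum_{a:\,(i_a,n_a)=(i,n)}z_a^m\Big).
$$

The coroots $\al_i^\vee$ and the $\gamma_{i,n}$ with $n<k_{\al_i}$ together form
a basis of $\Gamma$. This has two consequences. First, $\eta$ determines both
$\mu$ and the reduced charge-type $\Rc$. Second, $M=U(\hhat^-)\otimes M'$, where
$M'$ is the polynomial ring in the $\gamma_{i,n}(-m)$ with $n<k_{\al_i}$; note
that $w_{\Rc,u}\in M'$. Now suppose that there is a nontrivial linear relation
in $\BL$, and take its $\eta$-component for the greatest value of \eqref{eta}
that occurs in it. Separating the monomials $h$, we obtain a nontrivial relation
$$
\sum_{u\text{ admissible}} C_u\,w_{\Rc,u}=0
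$$
for a single charge-type $\Rc$.

Let $z^u$ be the least monomial with $C_u\neq0$. By Lemma \ref{lead} there is
$g\in S_\Rc$ such that $z^{\rho+u}$ is the greatest monomial of $\Delta_\Rc\,g$.
The coefficient in $X_\Rc$ of a monomial in the $\gamma_{i,n}(-m)$ is a nonzero
multiple of the corresponding product of power sums, and these products span
$S_\Rc$. Hence there is a linear functional $\varphi$ on $M'$ with
$\varphi(X_\Rc)=g$. Then $\varphi(w_{\Rc,u'})$ is the coefficient of
$z^{\rho+u'}$ in $\Delta_\Rc\,g$, which is nonzero for $u'=u$ and zero for
$z^{u'}>z^u$. Applying $\varphi$ to the relation gives $C_u=0$. This
contradiction proves linear independence.

Finally, suppose that \eqref{star} fails, so that $\nu_j\geqslant2$ and
$k_j\geqslant2$. Let $\Rc$ consist of $a_i^\vee$ copies of $(i,\nu_i(k_0+1))$
for each $i$. It is reduced because $k_0+1<k$, so $b=b_{\Rc,0}$ lies in $B'$.
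All $D_a$ vanish: this is clear for colors other than $j$, and
$$
D_j^{\nu_j(k_0+1)}=\max\{0,\,1-(\nu_j-1)(k_j-1)\}=0 .
$$
Moreover $G_{aa'}=(k_0+1)\langle\al_{i_a}^\vee,\al_{i_{a'}}^\vee\rangle$. So
\eqref{weight} gives $\xi=(k_0+1)\theta$ and
$E=\frac12(k_0+1)\langle\theta,\theta\rangle=k_0+1$, and $bv_\Lambda$ has weight
$\Lambda-(k_0+1)\al_0$. Since $\Lambda(\al_0^\vee)=k_0$, this is not a weight of
$L(\Lambda)$. Hence $bv_\Lambda=0$.
\end{proof}

\section{Parafermionic bases}

The passage to the parafermionic space is formal and follows \cite{G2,BKP}. We
include it for completeness.

\subsection{Vacuum space and \texorpdfstring{$\Zc$}{Z}-operators}

The {\em vacuum space} $\Vac$ consists of the vectors annihilated by $\hhat^+$.
Multiplication $U(\hhat^-)\otimes\Vac\to L(\Lambda)$ is bijective; see \cite{LW}
or \cite[Lemma 9.13]{K}. So there is a projection
$\pi\colon L(\Lambda)\to\Vac$ with kernel $\hhat^-L(\Lambda)$. By
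\eqref{transl} it commutes with every $e_\mu$.

The vectors $\pi(bv_\Lambda)$ can be written in terms of the $\Zc$-operators
$$
\Zc_\Rc(z)=\prod_aE^-(n_a\al_{i_a}/k,z_a)\;x_\Rc(z)\;
\prod_aE^+(n_a\al_{i_a}/k,z_a).
$$
These commute with $\hhat^\pm$, and $\Zc_\Rc(z)v_\Lambda$ is congruent to
$x_\Rc(z)v_\Lambda$ modulo $\hhat^-L(\Lambda)$. Hence $\pi(b_{\Rc,u}v_\Lambda)$
is the coefficient of $z^{\rho+u}$ in $\Zc_\Rc(z)v_\Lambda$. Using instead the
parafermionic currents $\Psi_\Rc(z)=\Zc_\Rc(z)\prod_az_a^{-n_a\al_{i_a}/k}$ of
\cite{BKP} only lowers the exponent of $z_a$ by
$n_a\langle\al_{i_a},\Lambda\rangle/k$.

\begin{thm}\label{vac}
The vectors $e_\mu\pi(bv_\Lambda)$ with $\mu\in Q^\vee$ and $b\in B'$ span
$\Vac$. They form a basis if and only if \eqref{star} holds.
\end{thm}

\begin{proof}
Since $e_\mu$ commutes with $\hhat^-$, the members of $\BL$ with $h\neq1$ span
$\ker\pi$. The given vectors are the images of the remaining members, so Theorem
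\ref{main} applies.
\end{proof}

\subsection{The parafermionic space}

Let $Q(k)=kQ^\vee=\bigoplus_i\ZZ k_{\al_i}\al_i$. The {\em parafermionic space}
$\Para$ is the sum of the $\h$-weight subspaces of $\Vac$ of weights
$\Lambda|_\h+\sum_im_i\al_i$ with $0\leqslant m_i<k_{\al_i}$. Each $\h$-weight
subspace of $\Vac$ is carried into $\Para$ by exactly one $e_\mu$. Together
these maps make up the {\em parafermionic projection}
$\pi_{Q(k)}\colon\Vac\to\Para$.

\begin{thm}\label{para}
The vectors $\pi_{Q(k)}\pi(bv_\Lambda)$ with $b\in B'$ span $\Para$. They form a
basis if and only if \eqref{star} holds.
\end{thm}

\begin{proof}
These are precisely the vectors of Theorem \ref{vac} whose $\h$-weights lie in
the prescribed range.
\end{proof}

\subsection{Character formulas}

The parafermionic grading operator $L_\Omega(0)$ is the difference of the
Sugawara operators $L(0)$ for $\ghat$ and for $\hhat$. The first is $-d$ up to
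an additive constant. The second acts on a vacuum vector of $\h$-weight $\zeta$
as $\langle\zeta,\zeta\rangle/2k$. Let $c_\Lambda$ be the eigenvalue of
$L_\Omega(0)$ on $v_\Lambda$. On a vacuum vector of weight
$\Lambda'=\Lambda+\xi-E\delta$, the operator $L_\Omega(0)-c_\Lambda$ therefore
acts as
\begin{equation}\label{energy}
E-\frac{\langle\xi,\xi\rangle}{2k}-\frac{\langle\Lambda,\xi\rangle}{k}
=\frac{\langle\Lambda,\Lambda\rangle-\langle\Lambda',\Lambda'\rangle}{2k}.
\end{equation}
The right hand side is invariant under the affine Weyl group, so $L_\Omega(0)$
commutes with every $e_\mu$. Define $\ch\Para=\tr q^{L_\Omega(0)-c_\Lambda}$,
the trace being taken over $\Para$, and put
$$
K_{ir}^{mn}=G_{ir}^{mn}-\frac{mn}{k}\langle\al_i,\al_r\rangle,\qquad
(q;q)_p=(1-q)(1-q^2)\cdots(1-q^p).
$$

\begin{thm}\label{char}
The identity
\begin{equation}\label{kns}
\ch\Para=\sum_{\mathcal P}
\frac{q^{\frac12\sum_{i,r,m,n}K_{ir}^{mn}p_i^{(m)}p_r^{(n)}
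+\sum_n\left(D_j^n-nk_j/k_{\al_j}\right)p_j^{(n)}}}
{\prod_{i,n}(q;q)_{p_i^{(n)}}}
\end{equation}
holds if and only if \eqref{star} does. Here $\mathcal P$ runs over all families
of nonnegative integers $p_i^{(n)}$ with $1\leqslant i\leqslant l$ and
$1\leqslant n<k_{\al_i}$.
\end{thm}

\begin{proof}
A reduced charge-type amounts to a family $\mathcal P$, where $p_i^{(n)}$ is the
multiplicity of the pair $(i,n)$. By \eqref{weight} and \eqref{energy}, the
vector $\pi_{Q(k)}\pi(b_{\Rc,u}v_\Lambda)$ has degree equal to the exponent in
\eqref{kns} plus $\sum_au_a$. An admissible $u$ consists of a partition with at
most $p_i^{(n)}$ parts for each $(i,n)$, so summing over $u$ produces the
denominator. Thus the right hand side of \eqref{kns} counts the spanning family
of Theorem \ref{para} by degree. It equals the character exactly when that
family is a basis.
\end{proof}

\begin{rem}
Assume \eqref{star}. The basis of Theorem \ref{para} consists of $\h$-weight
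vectors. So fixing the class of $\sum_{i,n}np_i^{(n)}\al_i$ modulo $Q(k)$ in
\eqref{kns} gives the character of a single $\h$-weight subspace. Up to the
normalizing power of $q$, this is the formula of Kuniba, Nakanishi and Suzuki
\cite{KNS} when $k_j=0$, and Gepner's formula \cite[(18)]{Gep2} in general.
\end{rem}

\begin{thebibliography}{Gep2}

\bibitem[AK]{AK}
E. Ardonne, R. Kedem, {\em Fusion products of Kirillov--Reshetikhin modules and
fermionic multiplicity formulas}, J. Algebra \textbf{308} (2007), 270--294;
arXiv:math/0602177.

\bibitem[AKS]{AKS}
E. Ardonne, R. Kedem, M. Stone, {\em Fermionic characters of arbitrary
highest-weight integrable $\widehat{\mathfrak{sl}}_{r+1}$-modules}, Comm. Math.
Phys. \textbf{264} (2006), 427--464; arXiv:math/0504364.

\bibitem[Bu1]{Bu1}
M. Butorac, {\em Combinatorial bases of principal subspaces for the affine Lie
algebra of type $B_2^{(1)}$}, J. Pure Appl. Algebra \textbf{218} (2014),
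424--447; arXiv:1212.5920.

\bibitem[Bu2]{Bu2}
M. Butorac, {\em Quasi-particle bases of principal subspaces for the affine Lie
algebras of types $B_l^{(1)}$ and $C_l^{(1)}$}, Glas. Mat. Ser. III \textbf{51}
(2016), 59--108; arXiv:1505.00450.

\bibitem[Bu3]{Bu3}
M. Butorac, {\em Quasi-particle bases of principal subspaces of the affine Lie
algebra of type $G_2^{(1)}$}, Glas. Mat. Ser. III \textbf{52} (2017), 79--98;
arXiv:1605.06766.

\bibitem[Bu4]{Bu4}
M. Butorac, {\em A note on principal subspaces of the affine Lie algebras in
types $B_l^{(1)}$, $C_l^{(1)}$, $F_4^{(1)}$ and $G_2^{(1)}$}, arXiv:2001.10060.

\bibitem[BK]{BK}
M. Butorac, S. Ko\v{z}i\'{c}, {\em Principal subspaces for the affine Lie
algebras in types $D$, $E$ and $F$}, J. Algebraic Combin. \textbf{56} (2022);
arXiv:1902.10794.

\bibitem[BKP]{BKP}
M. Butorac, S. Ko\v{z}i\'{c}, M. Primc, {\em Parafermionic bases of standard
modules for affine Lie algebras}, Math. Z. \textbf{298} (2021), 1003--1032.
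Statements and numbering are quoted from arXiv:2002.00435.

\bibitem[FS]{FS}
B. L. Feigin, A. V. Stoyanovsky, {\em Functional models for representations of
current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl.
\textbf{28} (1994), 55--72.

\bibitem[FK]{FK}
I. B. Frenkel, V. G. Kac, {\em Basic representations of affine Lie algebras and
dual resonance models}, Invent. Math. \textbf{62} (1980), 23--66.

\bibitem[G1]{G1}
G. Georgiev, {\em Combinatorial constructions of modules for
infinite-dimensional Lie algebras, I. Principal subspace}, J. Pure Appl. Algebra
\textbf{112} (1996), 247--286; arXiv:hep-th/9412054.

\bibitem[G2]{G2}
G. Georgiev, {\em Combinatorial constructions of modules for
infinite-dimensional Lie algebras, II. Parafermionic space},
arXiv:q-alg/9504024.

\bibitem[Gep1]{Gep1}
D. Gepner, {\em New conformal field theories associated with Lie algebras and
their partition functions}, Nuclear Phys. B \textbf{290} (1987), 10--24.

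\bibitem[Gep2]{Gep2}
D. Gepner, {\em On the characters of parafermionic field theories}, Lett. Math.
Phys. \textbf{105} (2015), 769--778; arXiv:1410.1778.

\bibitem[K]{K}
V. G. Kac, {\em Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge
University Press, 1990.

\bibitem[KNS]{KNS}
A. Kuniba, T. Nakanishi, J. Suzuki, {\em Characters in conformal field theories
from thermodynamic Bethe ansatz}, Modern Phys. Lett. A \textbf{8} (1993),
1649--1659.

\bibitem[LL]{LL}
J. Lepowsky, H.-S. Li, {\em Introduction to Vertex Operator Algebras and Their
Representations}, Progr. Math. \textbf{227}, Birkh\"auser, 2004.

\bibitem[LP]{LP}
J. Lepowsky, M. Primc, {\em Structure of the Standard Modules for the Affine Lie
Algebra $A_1^{(1)}$}, Contemp. Math. \textbf{46}, Amer. Math. Soc., 1985.

\bibitem[LW]{LW}
J. Lepowsky, R. L. Wilson, {\em The structure of standard modules, I: Universal
algebras and the Rogers--Ramanujan identities}, Invent. Math. \textbf{77}
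(1984), 199--290.

\bibitem[M]{M}
A. Milas, {\em Nahm sums and principal subspaces}, arXiv:2612.22160; Part II,
{\em Nahm sums and principal subspaces: parafermion twining characters},
arXiv:2612.22170.

\bibitem[MP]{MP}
A. Milas, M. Penn, {\em Lattice vertex algebras and combinatorial bases: general
case and $\mathcal W$-algebras}, New York J. Math. \textbf{18} (2012), 621--650.

\bibitem[R]{R}
M. Roitman, {\em Combinatorics of free vertex algebras}, J. Algebra \textbf{255}
(2002), 297--323; arXiv:math/0103173.

\bibitem[ZF]{ZF}
A. B. Zamolodchikov, V. A. Fateev, {\em Nonlocal (parafermion) currents in
two-dimensional conformal quantum field theory and self-dual critical points in
$Z_N$-symmetric statistical systems}, Sov. Phys. JETP \textbf{62} (1985),
215--225.

\end{thebibliography}

\end{document}
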